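\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\title[Zircons and lower Bruhat intervals]{Zircons and lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bruhat interval is a zircon if each of its nontrivial initial subintervals has a special matching. Lower Bruhat intervals are zircons, and we determine the finite Coxeter groups in which, up to isomorphism, there are no others. In types $A$, $D$ and $E$, every interval that is a zircon is isomorphic, through an explicit map, to a lower interval of a simply laced Coxeter group. Every other irreducible finite Coxeter group of rank at least $3$ contains a zircon of length $5$ that is not isomorphic to a lower interval of any Coxeter group.
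\end{abstract}

\maketitle

\section{Introduction}

Among the intervals $[u,w]$ of a Coxeter group under Bruhat order, the \emph{lower} ones, for which $u$ is the identity element $e$, are by far the best understood. For Weyl groups, they record the inclusions among the Schubert subvarieties of a Schubert variety. Their rank numbers satisfy the inequalities of Bj\"orner and Ekedahl \cite{BE}, and their Kazhdan--Lusztig polynomials can be computed by a simple poset-theoretic recursion \cite{BCM}. It is therefore useful to be able to recognize when an interval is isomorphic to a lower one.

There is a natural necessary condition. A \emph{special matching} of a graded poset $P$ is an involution $M:P\to P$ such that
\begin{enumerate}
\item for all $x\in P$, either $x\lhd M(x)$ or $M(x)\lhd x$;
\item if $x\lhd y$ and $M(x)\neq y$, then $M(x)\leq M(y)$.
\end{enumerate}
(We write $x\lhd y$ when $y$ covers $x$.) This notion is due to Brenti \cite{Bre}, and an equivalent one to du Cloux \cite{dC}. Following Marietti \cite{Mar}, we call $[u,w]$ a \emph{zircon} if $[u,z]$ has a special matching for every $z$ with $u<z\leq w$. Multiplication by a descent of $z$ is a special matching of $[e,z]$, so an interval that is isomorphic to a lower interval is a zircon. The subject of this work is the converse.

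\begin{prob}
\label{problem}
In which Coxeter groups is every Bruhat interval that is a zircon isomorphic to a lower interval of some Coxeter group?
\end{prob}

Such intervals were studied by Delanoy \cite{Del}, who calls them completely compressible. Umutabazi \cite{Umu} showed that an interval of a Weyl group whose dual is a zircon is rationally smooth. Building on conjectures of Delanoy, he also formulated two conjectures which imply that, in type $A$, three classes of intervals coincide: zircons, intervals isomorphic to lower intervals, and duals of smooth intervals. He verified these conjectures in type $A_n$ for $n\leq 8$. More recently, Caselli and Marietti \cite{CM26a,CM26b} classified the special matchings of all intervals of type $A$. The Combinatorial Invariance Conjecture, which motivated much of this work, has now been proved (see \cite{OAI,GGZZ}). That theorem compares two intervals already known to be isomorphic, so it does not bear on Problem~\ref{problem}.

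We solve Problem~\ref{problem} for all finite Coxeter groups (Theorem~\ref{classification} below).

\begin{thm*}
Let $W$ be a finite Coxeter group. The following are equivalent:
\begin{itemize}
\item every Bruhat interval of $W$ that is a zircon is isomorphic to a lower interval of some Coxeter group;
\item every irreducible component of $W$ is of type $A$, $D$ or $E$, or has rank $2$.
\end{itemize}
\end{thm*}

In types $A$, $D$ and $E$ the isomorphism is explicit. Consider the reflections $r$ of $W$ such that $u\lhd ru$. Let $W(u)$ be the simply laced Coxeter group that has one generator for each of them, where two generators commute exactly when the two reflections do. This group may be infinite. It has an obvious homomorphism $x\mapsto \bar x$ to $W$. We show in Theorem~\ref{ADE} that every zircon $[u,w]$ is the isomorphic image of a lower interval of $W(u)$ under the map
$$x\longmapsto \bar x\,u .$$

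The proof does not use any classification of special matchings. We show that a special matching of $[u,w]$, read in $W(u)$, inserts a generator in the middle of a word. In lower intervals, matchings of this kind occur in \cite{BCM,CM17}, and they are called middle multiplications in \cite{GG}. From \cite{dC,BCM} we also borrow the principle that a special matching is controlled by its behaviour on dihedral intervals. The main point is to prove that the insertion is defined on the entire interval. The minimal obstructions are indexed by paths in the Coxeter graph of $W(u)$, and a computation with the roots of $W$ excludes them.

The negative half of the theorem comes from an interval of length $5$, which exists in many infinite groups as well (Theorem~\ref{counterexample}).

Two questions are left untouched. We do not solve Problem~\ref{problem} for the infinite groups not covered by Theorem~\ref{counterexample}, such as the simply laced ones. Nor do we address the remaining implication predicted in \cite{Umu}, namely that the dual of a smooth interval is a zircon.

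\section{Notation, definitions and preliminaries}

In this section we collect the facts used later. Our general reference for Coxeter groups is \cite{BB}.

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system, with length function $\ell$, Bruhat order $\leq$, and Coxeter matrix $(m(s,t))_{s,t\in S}$. It is \emph{simply laced} if all the entries $m(s,t)$ are at most $3$. For $I\subseteq S$, we write $W_I$ for the subgroup generated by $I$. We have $W_I\cap W_{I'}=W_{I\cap I'}$. If $x$ has no right descent in $I$, then $\ell(xy)=\ell(x)+\ell(y)$ for all $y\in W_I$.

We use the following two standard facts freely (see \cite[\S 2.2 and \S 3.3]{BB}).
\begin{itemize}
\item \emph{Subword Property.} Fix a reduced word for $w$. The product of any subword is $\leq w$, and every element $\leq w$ has a reduced word that is a subword.
\item \emph{Word Property.} Any two reduced words for the same element are connected by braid moves.
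\end{itemize}

The \emph{coatoms} of an element $y$ of a poset are the elements covered by $y$. In a Coxeter group, if $x$ is a coatom of $y$ then $yx^{-1}$ is a reflection, and every element of length at least $2$ has at least two coatoms. For the next result, see \cite[\S 3]{BCM}.

\begin{pro}
\label{K32}
Let $(W,S)$ be any Coxeter system.
\begin{enumerate}
\item Two distinct elements of $W$ have at most two coatoms in common.
\item An element of $W$ with exactly two coatoms belongs to $W_{\{s,t\}}$ for some $s,t\in S$.
\end{enumerate}
\end{pro}

\subsection{Special matchings}
Let $P$ be a graded poset with a minimum, and set $P_{\leq x}=\{y\in P: y\leq x\}$. The following form of the lifting property is well known (see \cite{Bre,dC}). We include its short proof.

\begin{lem}
\label{lifting}
Let $M$ be a special matching of $P$, and let $x\lhd M(x)$.
\begin{enumerate}
\item The coatoms of $M(x)$ are $x$ and the elements $M(x')$ with $x'\lhd x$ and $x'\lhd M(x')$.
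\item $P_{\leq M(x)}=P_{\leq x}\cup M(P_{\leq x})$.
\end{enumerate}
\end{lem}
\begin{proof}
If $x'\lhd x$ and $x'\lhd M(x')$, then $M(x')\neq x$, so $M(x')\leq M(x)$. This is a covering relation by rank. Conversely, if $y\lhd M(x)$ and $y\neq x$, then $M(y)\leq x$. Comparing ranks, we get $M(y)\lhd x$ and $M(y)\lhd y$. This proves (1).

We prove (2) by induction on the rank of $x$. Let $x'\lhd x$. By the induction hypothesis, $P_{\leq x'}\cup M(P_{\leq x'})$ equals $P_{\leq M(x')}$ if $x'\lhd M(x')$, and equals $P_{\leq x'}$ otherwise. Taking the union over all $x'$, adding $x$ and $M(x)$, and using (1), we obtain (2).
\end{proof}

\subsection{Simply laced Weyl groups}
Let $W$ be a finite simply laced Coxeter group. We normalize its root system by $(\alpha,\alpha)=2$, and write
$$t_\alpha(\xi)=\xi-(\xi,\alpha)\alpha$$
for the reflection in a root $\alpha$. If $\beta\neq\pm\alpha$, then $(\alpha,\beta)\in\{0,1,-1\}$. In this case, the reflections in the roots lying in the plane spanned by $\alpha$ and $\beta$ all belong to $\langle t_\alpha,t_\beta\rangle$. This group is dihedral of order $4$ if $(\alpha,\beta)=0$, and of order $6$ otherwise.

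The next lemma is a special case of Dyer's reduction to dihedral reflection subgroups \cite{Dye}.

\begin{lem}
\label{diamond}
Let $W$ be a finite simply laced Coxeter group. Suppose that $x\lhd y\lhd z$ and $x\lhd y'\lhd z$, with $y\neq y'$. Set $b=yx^{-1}$ and $r=y'x^{-1}$. Then $z\in\{rbx,\,brx\}$. Equivalently,
$$zy^{-1}\in\{r,\,brb\}.$$
\end{lem}
\begin{proof}
Write $b=t_\beta$, $r=t_\gamma$, $zy^{-1}=t_{\gamma'}$ and $z(y')^{-1}=t_{\beta'}$. Then
$$zx^{-1}=t_{\gamma'}t_\beta=t_{\beta'}t_\gamma\neq e .$$
The image of the linear map $zx^{-1}-\mathrm{id}$ is the plane spanned by $\beta$ and $\gamma'$, and also the plane spanned by $\beta'$ and $\gamma$. Since $b\neq r$, it is spanned by $\beta$ and $\gamma$. Thus $zx^{-1}$ is a nontrivial rotation in $\langle b,r\rangle$. This group has order $4$ or $6$, so its only nontrivial rotations are $rb$ and $br$.
\end{proof}

\section{Middle multiplications}
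\label{middle}

In this section, $(W,S)$ is an arbitrary Coxeter system. We fix $s\in S$ and a decomposition
$$\{a\in S: as\neq sa\}=J\sqcup K ,$$
where $J$ or $K$ may be empty. We set $C=S\setminus(J\cup K)$, so that $s\in C$. Let
$$D=W_{S\setminus J}\cdot W_{S\setminus K},$$
and define $N:D\to D$ by
\begin{equation}
\label{defN}
N(x_1x_2)=x_1\,s\,x_2 \qquad (x_1\in W_{S\setminus J},\ x_2\in W_{S\setminus K}).
\end{equation}
For instance, $N(a)=sa$ if $a\in J$, and $N(a)=as$ if $a\in K$. We first check that $N$ is a special matching (compare \cite{CM17,GG}), and then we describe the minimal elements on which it is not defined.

\subsection{The matching}

\begin{pro}
\label{Nspecial}
The following hold.
\begin{enumerate}
\item The set $D$ is an order ideal of $W$. Every element of $D$ has a reduced word in which all letters from $K$ precede all letters from $J$.
\item The map $N$ is well defined, and it is a special matching of $D$.
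\item Let $x\in D$ and $x'\lhd x$. Set $b=x(x')^{-1}$ and $r=N(x')(x')^{-1}$. Then
$$N(x)x^{-1}\in\{r,\,brb\}.$$
\end{enumerate}
\end{pro}
\begin{proof}
Let $x=x_1x_2$ with $x_1\in W_{S\setminus J}$ and $x_2\in W_{S\setminus K}$. In two such factorizations, the first factors differ on the right by an element of $W_{S\setminus J}\cap W_{S\setminus K}=W_C$, and this group centralizes $s$. Hence the reflection $x_1sx_1^{-1}$ depends only on $x$. So $N$ is well defined, and it is clearly an involution of $D$.

We may choose $x_1$ of minimal length in $x_1W_C$; we then call the factorization \emph{normal}. In this case all right descents of $x_1$ lie in $K$, so
$$\ell(x_1y)=\ell(x_1)+\ell(y)\qquad\text{for all } y\in W_{S\setminus K}.$$
Together with the Subword Property, this proves (1). It also shows that $\ell(N(x))=\ell(x)\pm1$. As $N(x)x^{-1}$ is a reflection, one of $x$ and $N(x)$ covers the other.

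Now let $x=x_1x_2$ be normal, and let $x'\lhd x$ with $N(x')\neq x$. We show that $N(x')\leq N(x)$.

Suppose that $sx_2>x_2$. Reduced words for $x_1$, $s$ and $x_2$ concatenate to a reduced word for $N(x)$. The element $x'$ arises by deleting one letter from $x_1$ or from $x_2$. By \eqref{defN}, $N(x')$ is the product of a subword of our word for $N(x)$.

Suppose instead that $x_2=sx_3>x_3$. Then $x'$ arises by deleting one letter from a reduced word for $x$ of the form $x_1\,s\,x_3$. The deleted letter is not the displayed $s$, since $x'\neq N(x)$. So $N(x')$ is the product of a subword of the reduced word $x_1x_3$ for $N(x)$. This proves (2).

For (3), take a normal factorization $x=x_1x_2$. Either $x'=x_1x_2'$ with $x_2'\leq x_2$, or $x'=x_1'x_2$ with $x_1'\leq x_1$. In the first case $N(x)x^{-1}=x_1sx_1^{-1}=r$. In the second case $x_1=bx_1'$, so $N(x)x^{-1}=brb$.
\end{proof}

\subsection{The obstructions}
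By a \emph{bad path} we mean an element $c=c_0c_1\cdots c_k$, with $k\geq1$, such that
\begin{itemize}
\item $c_0,\dots,c_k$ are distinct elements of $S$, and $c_i$, $c_j$ fail to commute if and only if $|i-j|=1$;
\item $c_0\in J$, $c_k\in K$, and $c_1,\dots,c_{k-1}\in C$.
\end{itemize}

\begin{lem}
\label{paths}
The following hold.
\begin{enumerate}
\item No bad path belongs to $D$.
\item If $x\in W\setminus D$, then $c\leq x$ for some bad path $c$.
\item If $s$ occurs in the bad path $c_0\cdots c_k$, then $k=2$ and $c_1=s$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Word Property, $c_0\cdots c_k$ is the only reduced word of a bad path. So (1) follows from Proposition~\ref{Nspecial}, (1).

For (2), let $a_1\cdots a_n$ be a reduced word for $x$. Call a sequence of positions $i_0<\dots<i_k$ \emph{linked} if $a_{i_{j-1}}$ and $a_{i_j}$ do not commute, for all $1\leq j\leq k$. We allow $k=0$. Let $P$ be the set of initial positions of the linked sequences whose last letter lies in $K$.

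If $i<j$, $i\notin P$ and $j\in P$, then $a_i$ and $a_j$ commute. Therefore
$$x=\prod_{i\in P}a_i\cdot\prod_{i\notin P}a_i ,$$
and the second product contains no letter from $K$. Since $x\notin D$, the first product contains a letter from $J$. So there is a linked sequence that begins in $J$ and ends in $K$.

Choose a shortest one, with letters $c_0,\dots,c_k$. Then $k\geq1$, because $J\cap K=\emptyset$. By minimality, $c_1,\dots,c_{k-1}$ lie in $C$, and nonconsecutive letters commute. Suppose that $c_i=c_j$ with $i<j$. Then $j<k$, since $c_k$ is the only letter in $K$. But then $c_i$ does not commute with $c_{j+1}$, a contradiction. Hence $c_0\cdots c_k$ is a bad path, and it is $\leq x$.

Finally, if $c_i=s$, then $0<i<k$ and both $c_{i-1}$ and $c_{i+1}$ lie in $J\cup K$. This gives (3).
\end{proof}

\section{Zircons in simply laced Weyl groups}

Throughout this section, $W$ is a finite simply laced Coxeter group and $u$ is a fixed element of $W$.

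\subsection{The group $W(u)$}
Let $S(u)$ be a set with a bijection $a\mapsto\bar a$ onto the set of reflections $r\in W$ such that $u\lhd ru$. Let $(W(u),S(u))$ be the Coxeter system in which $m(a,a')$ is the order of $\bar a\,\bar a'$. It is simply laced, and $a\mapsto \bar a$ extends to a homomorphism $x\mapsto\bar x$ from $W(u)$ to $W$. This homomorphism is injective on every subgroup generated by two elements of $S(u)$. We define
$$f:W(u)\longrightarrow W,\qquad f(x)=\bar x\,u .$$
Thus $f(e)=u$, and $f$ maps $S(u)$ bijectively onto the set of elements covering $u$.

\begin{thm}
\label{ADE}
Let $w\geq u$, and suppose that $[u,w]$ is a zircon. Then there exists $v\in W(u)$ such that $f$ restricts to a poset isomorphism from $[e,v]$ onto $[u,w]$.
\end{thm}

\begin{rem}
The map $f$ need not be order-preserving on the whole of $W(u)$. Let $W$ be of type $A_2$, with generators $s_1$ and $s_2$, and let $u=s_1$. Then $S(u)=\{a,a'\}$, with $\bar a=s_2$ and $\bar a'=s_1s_2s_1$. The map $f$ sends $[e,aa']$ isomorphically onto $[s_1,s_1s_2s_1]$, whereas $f(a'a)=s_2\not\geq u$.
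\end{rem}

\subsection{Special matchings are middle multiplications}
\label{setting}
In this subsection we fix $w>u$ and a special matching $M$ of $[u,w]$. We assume that there is an element $v\in W(u)$ such that
\begin{equation}
\label{hyp}
f:[e,v]\longrightarrow[u,M(w)]\quad\text{is a poset isomorphism.}
\end{equation}

Define $s\in S(u)$ by $M(u)=f(s)$, and set
$$S_0=\{s\}\cup\{a\in S(u): a\leq v\}.$$
Let $a\in S_0\setminus\{s\}$. The only coatom of $f(a)$ in $[u,w]$ is $u$, which is matched with $f(s)$. Hence $f(a)\lhd M(f(a))$, and $f(s)\lhd M(f(a))$ because $M$ is special. By Lemma~\ref{diamond},
$$M(f(a))\in\{f(sa),\,f(as)\}.$$
If $a$ and $s$ do not commute, these two elements are different. So the generators in $S_0$ that do not commute with $s$ are split into the two sets
\begin{align*}
J&=\{a\in S_0: as\neq sa,\ M(f(a))=f(sa)\},\\
K&=\{a\in S_0: as\neq sa,\ M(f(a))=f(as)\}.
\end{align*}
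Let $D$ and $N$ be the ideal and the matching of Section~\ref{middle} attached to $s$, $J$ and $K$ in the parabolic subgroup $W(u)_{S_0}$. By construction,
\begin{equation}
\label{atoms}
M(f(a))=f(N(a))\qquad\text{for all } a\in S_0\setminus\{s\}.
\end{equation}

\begin{pro}
\label{key}
For every $x\leq v$, the following hold:
\begin{enumerate}
\item[(a)] $x\in D$;
\item[(b)] $M(f(x))=f(N(x))$;
\item[(c)] if $M(f(x))\leq f(v)$, then $N(x)\leq v$.
\end{enumerate}
\end{pro}
\begin{proof}
First note that, by \eqref{hyp}, any $x$ satisfying (a), (b) and (c) also satisfies
\begin{enumerate}
\item[(d)] $M(f(x))\lhd f(x)$ if and only if $N(x)\lhd x$.
\end{enumerate}

We argue by induction on $\ell(x)$. For $x=e$, assertions (a) and (b) are clear. If $f(s)\leq f(v)$, then $f(s)=f(a)$ for a generator $a\leq v$, and necessarily $a=s$. This gives (c). From now on, $x\neq e$.

Suppose that $M(f(x))\lhd f(x)$. Then $M(f(x))=f(x')$ for some $x'\lhd x$, and $M(f(x'))=f(x)\leq f(v)$. By the induction hypothesis, $N(x')\leq v$ and $f(N(x'))=f(x)$. Hence $N(x')=x$, and (a), (b), (c) follow.

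We may therefore assume that $f(x)\lhd M(f(x))$. Set
$$g=M(f(x))\,f(x)^{-1},\qquad U=\{x'\lhd x:\ x'\lhd N(x')\}.$$
By Lemma~\ref{lifting}, (1), and by (d) for the coatoms of $x$,
\begin{equation}
\label{coatoms}
\text{the coatoms of $M(f(x))$ in $[u,w]$ are $f(x)$ and the $M(f(x'))$, $x'\in U$.}
\end{equation}
For $x'\in U$, consider the two reflections of $W$
\begin{align*}
b(x')&=f(x)f(x')^{-1}=\overline{x(x')^{-1}},\\
r(x')&=M(f(x'))f(x')^{-1}=\overline{N(x')(x')^{-1}}.
\end{align*}
The elements $f(x)$ and $M(f(x'))$ are distinct. Both cover $f(x')$, and both are covered by $M(f(x))$. By Lemma~\ref{diamond}, for all $x'\in U$ we have
\begin{equation}
\label{two}
b(x')\neq r(x')\qquad\text{and}\qquad g\in\{\,r(x'),\ b(x')\,r(x')\,b(x')\,\}.
\end{equation}
In particular, $g=r(x')$ whenever $b(x')$ and $r(x')$ commute.

\medskip
\noindent{\bf Proof of (a).}
Suppose that $x\notin D$. All elements smaller than $x$ lie in $D$, so Lemma~\ref{paths} shows that $x$ is a bad path $c_0\cdots c_k$. Consider its coatoms
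$$x^+=c_0\cdots c_{k-1},\qquad x^-=c_1\cdots c_k .$$
The first has no letter in $K$, and the second has no letter in $J$. Hence $N(x^+)=sx^+$ and $N(x^-)=x^-s$. By Lemma~\ref{paths}, (3), both products are reduced, so $x^+,x^-\in U$.

Choose roots $\alpha$ and $\alpha_i$ of $W$ with $\bar s=t_\alpha$ and $\bar c_i=t_{\alpha_i}$. For $i\neq j$, the number $(\alpha_i,\alpha_j)$ equals $\pm1$ if $|i-j|=1$, and $0$ otherwise. There are two cases.

\smallskip
\emph{Case 1: $s$ does not occur in $x$.} Let
$$\delta=\bar c_1\cdots\bar c_{k-1}(\alpha_k)=\alpha_k\pm\alpha_{k-1}\pm\dots\pm\alpha_1 ,$$
and set
$$p=(\alpha_k,\alpha),\qquad q=(\alpha_0,\alpha),\qquad n=(\delta,\alpha_0).$$
Each of $p$, $q$, $n$ equals $\pm1$. The reflections $\bar c_1,\dots,\bar c_{k-1}$ fix $\alpha$, so $(\delta,\alpha)=p$. We have
\begin{align*}
r(x^+)&=t_\alpha, & b(x^+)&=t_\beta, &&\text{where }\beta=\bar c_0(\delta)=\delta-n\alpha_0,\\
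r(x^-)&=t_\gamma, & b(x^-)&=t_{\alpha_0}, &&\text{where }\gamma=\bar c_1\cdots\bar c_k(\alpha)=\alpha-p\delta .
\end{align*}
Now $(\beta,\alpha)=p-nq$ lies in $\{0,2,-2\}$. By \eqref{two} we have $\beta\neq\pm\alpha$, so $p=nq$. It follows that
$$(\beta,\alpha)=0\qquad\text{and}\qquad(\gamma,\alpha_0)=q-pn=0 .$$
Thus \eqref{two} gives $g=t_\alpha$ when applied to $x^+$, and $g=t_\gamma$ when applied to $x^-$. Hence $\alpha-p\delta=\pm\alpha$, that is, $\delta\in\{0,2p\alpha\}$. This is impossible, because $\delta$ is a root.

\smallskip
\emph{Case 2: $x=c_0\,s\,c_2$.} Since $m(s,c_2)=3$, we have
$$r(x^-)=\overline{s\,c_2\,s\,c_2\,s}=\bar c_2 .$$
This reflection commutes with $b(x^-)=\bar c_0$, so $g=\bar c_2$. On the other hand, $r(x^+)=\bar s$ and $b(x^+)=t_\beta$, where $\beta=\bar c_0\bar s(\alpha_2)$. Since $m(s,c_0)=3$, we have $\bar s\,\bar c_0(\alpha)=\pm\alpha_0$. Therefore
$$(\beta,\alpha)=\pm(\alpha_2,\alpha_0)=0,$$
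and $g=\bar s$. This contradicts $\bar s\neq\bar c_2$.

\medskip
\noindent{\bf Proof of (b).}
Let $y=N(x)$. If $y\lhd x$, then (b) for $y$ gives $M(f(x))=f(y)\lhd f(x)$, against our assumption. So $x\lhd y$, and by Lemma~\ref{lifting}, (1),
\begin{equation}
\label{coatomsN}
\text{the coatoms of $y$ are $x$ and the $N(x')$, $x'\in U$.}
\end{equation}
As $\ell(y)\geq2$, the set $U$ is not empty.

Suppose that $|U|\geq2$. Let $h=\overline{yx^{-1}}$; we must show that $g=h$. Assume the contrary, and let $x'\in U$. By \eqref{two} and Proposition~\ref{Nspecial}, (3),
$$\{g,h\}=\{\,r(x'),\ b(x')\,r(x')\,b(x')\,\}.$$
Hence $h=b(x')\,g\,b(x')\neq g$. The product of the reflections $b(x')$ and $g$ then has order $3$, and consequently $b(x')=ghg$. So $f(x')=ghg\,f(x)$ for all $x'\in U$. This contradicts the injectivity of $f$ on $[e,v]$.

Suppose that $|U|=1$. Then $y$ has exactly two coatoms, and $s\leq y$. By Proposition~\ref{K32}, (2), $y\in\langle s,a\rangle$ for some $a\in S_0\setminus\{s\}$. If $\ell(y)=2$, then $x=a$, and (b) is \eqref{atoms}.

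Otherwise $m(s,a)=3$, $y=sas$, $U=\{a\}$ and $\{x,N(a)\}=\{sa,as\}$. By \eqref{two}, $g\in\langle\bar s,\bar a\rangle$. So $M(f(x))$ is one of the elements
$$f(e),\quad f(s),\quad f(a),\quad f(x),\quad f(N(a))=M(f(a)),\quad f(y).$$
The first five have length at most $\ell(u)+2$, while $M(f(x))$ has length $\ell(u)+3$. Hence $M(f(x))=f(y)$.

\medskip
\noindent{\bf Proof of (c).}
Suppose that $M(f(x))=f(z)$ with $z\leq v$. For $x'\in U$ we have $M(f(x'))\leq f(z)$, by \eqref{coatoms}. By the induction hypothesis, $N(x')\leq v$ and $M(f(x'))=f(N(x'))$. Comparing \eqref{coatoms} with \eqref{coatomsN}, we see that $z$ and $y$ have the same coatoms.

If there are at least three of them, then $z=y$ by Proposition~\ref{K32}, (1). If there are two, then $y\in\langle s,a\rangle$ as above. The same generators lie below $z$ and $y$, so $z\in\langle s,a\rangle$ too. Since $f(z)=f(y)$ by (b), and $f$ is injective on $\langle s,a\rangle$, we again have $z=y$. In both cases $N(x)=y\leq v$.
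\end{proof}

\subsection{Proof of Theorem~\ref{ADE}}
We use induction on $\ell(w)-\ell(u)$. If $w=u$, we take the identity element of $W(u)$.

Let $w>u$, and choose a special matching $M$ of $[u,w]$. The interval $[u,M(w)]$ is a zircon, so there is an element $v$ satisfying \eqref{hyp}, and we are in the setting of Subsection~\ref{setting}. Since $M(f(v))=w$, Proposition~\ref{key} shows that $v\in D$ and $v\lhd N(v)$. We claim that $f$ maps $[e,N(v)]$ isomorphically onto $[u,w]$.

By Lemma~\ref{lifting}, (2),
\begin{align*}
[e,N(v)]&=[e,v]\ \sqcup\ \{N(x):\ x\leq v,\ N(x)\not\leq v\},\\
[u,w]&=[u,f(v)]\ \sqcup\ \{M(f(x)):\ x\leq v,\ M(f(x))\not\leq f(v)\}.
\end{align*}
By parts (b) and (c) of Proposition~\ref{key}, the two sets in braces are indexed by the same elements $x$, and $f(N(x))=M(f(x))$ for each of them. So $f$ is a bijection from $[e,N(v)]$ to $[u,w]$.

It remains to check that, for every $y\leq N(v)$, the map $f$ takes the coatoms of $y$ onto the coatoms of $f(y)$ in $[u,w]$. For $y\leq v$, this is \eqref{hyp}. Otherwise $y=N(x)$ with $x\leq v$ and $x\lhd y$. Then the assertion follows from Lemma~\ref{lifting}, (1), applied to $N$ and to $M$, together with properties (b) and (d) above. \qed

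\section{A zircon that is not a lower interval}

In this section we show that Theorem~\ref{ADE} does not extend to the multiply laced types.

\begin{thm}
\label{counterexample}
Let $(W,S)$ be a Coxeter system, and suppose that $s,t,a\in S$ satisfy
$$m(s,a)=2,\qquad m(s,t)\geq3,\qquad m(t,a)\geq4 .$$
Then $[s,\,s\,tata\,s]$ is a zircon of length $5$, and it is not isomorphic to a lower interval of any Coxeter group.
\end{thm}
\begin{proof}
Let $q=tata$ and $w=sqs$. The interval $[e,q]$ consists of $e$, $a$, and the six elements $y$ with $t\leq y\leq q$.

\medskip
\noindent{\bf The interval.}
Let $t\leq y\leq q$. Consider a word in which $s$ occurs only once, and to the left of every $t$. The only braid move involving $s$ that can be applied to it is the commutation of $s$ and $a$, and every braid move preserves this property of the word. By the Word Property, no reduced word for $sy$ ends with $s$. Hence $\ell(sys)=\ell(y)+2$, and in particular $[s,w]$ has length $5$.

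By the Subword Property, the elements of $[s,w]$ are
\begin{equation}
\label{list}
sy\quad(y\leq q),\qquad ys\quad(y\leq q),\qquad sys\quad(t\leq y\leq q).
\end{equation}
If $sy=y's$ with $y,y'\leq q$, then $s$ is a right descent of $sy$, so $y=y'\in\{e,a\}$. An element of the third family does not belong to the other two, since $s\notin W_{\{t,a\}}$. Thus the only repetitions in \eqref{list} are $s$ and $sa=as$.

Deleting one letter from a reduced word, we find that the covering relations in $[s,w]$ are of two kinds:
\begin{enumerate}
\item[(i)] $sy'\lhd sy$, \ $y's\lhd ys$, \ and (when $t\leq y'$) $sy's\lhd sys$, \ for $y'\lhd y$;
\item[(ii)] $sy\lhd sys$ and $ys\lhd sys$, for $t\leq y$.
\end{enumerate}

\medskip
\noindent{\bf It is a zircon.}
The intervals $[s,sy]$ and $[s,ys]$ are isomorphic to $[e,y]$, so they have special matchings when $y\neq e$. The interval $[s,sts]$ is a Boolean algebra of rank $2$, and it has one as well.

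It remains to treat $[s,szs]$ for $z\in\{ta,at,tat,ata,tata\}$. In each case, $[e,z]$ has a special matching $L$ with $L(e)=a$. If $z\neq tat$, then $a$ is a left or right descent of $z$, and we let $L$ be the corresponding multiplication. If $z=tat$, we take
$$e\leftrightarrow a,\qquad t\leftrightarrow ta,\qquad at\leftrightarrow tat .$$
The matching $L$ preserves $\{e,a\}$, and hence also its complement $[t,z]$. Therefore the formulas
$$M(sy)=s\,L(y),\qquad M(ys)=L(y)\,s,\qquad M(sys)=s\,L(y)\,s$$
define a matching of $[s,szs]$, where $y\leq z$, and also $t\leq y$ in the last formula.

We check that $M$ is special. For the covering relations of kind (i), the required inequality follows from the one for $L$. The covering relations of kind (ii) are sent by $M$ to covering relations of kind (ii).

\medskip
\noindent{\bf It is not a lower interval.}
Suppose that $\varphi:[s,w]\to[e,w']$ is an isomorphism onto a lower interval of some Coxeter group. Then $\ell(w')=5$. The three atoms $sa$, $st$, $ts$ of $[s,w]$ are sent to three distinct generators $a'$, $b'$, $c'$.

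The interval $[s,sq]$ has length $4$, and its only atoms are $sa$ and $st$. So $\varphi(sq)$ is an element of length $4$ in $\langle a',b'\rangle$. Each of its reduced words is alternating, and contains $a'$ twice and $b'$ twice. In the same way, each reduced word for $\varphi(qs)$ contains $c'$ twice.

Both $\varphi(sq)$ and $\varphi(qs)$ are $\leq w'$. By the Subword Property, a reduced word for $w'$ contains each of $a'$, $b'$, $c'$ at least twice. Hence $\ell(w')\geq6$, a contradiction.
\end{proof}

\begin{rem}
\label{graphs}
Theorem~\ref{counterexample} applies whenever the Coxeter graph of $W$ is connected, has at least three vertices, contains no triangle, and has an edge with label at least $4$. Indeed, some third vertex $s$ is adjacent to exactly one end of that edge. We call that end $t$ and the other end $a$. This covers the types $B_n$ ($n\geq3$), $F_4$, $H_3$ and $H_4$, and all irreducible affine types of rank at least $3$ that are not simply laced.
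\end{rem}

\section{The classification}

We now combine Theorems~\ref{ADE} and \ref{counterexample}, and record a consequence for the rank numbers and the Kazhdan--Lusztig polynomials of zircons.

\begin{thm}
\label{classification}
Let $W$ be a finite Coxeter group. Every Bruhat interval of $W$ that is a zircon is isomorphic to a lower interval of some Coxeter group if and only if every irreducible component of $W$ is of type $A$, $D$ or $E$, or has rank $2$.
\end{thm}
\begin{proof}
If some component is not of one of these kinds, then it is of type $B_n$ with $n\geq3$, $F_4$, $H_3$ or $H_4$. In that case Theorem~\ref{counterexample} applies, by Remark~\ref{graphs}.

Suppose that all components are of the stated kinds, and let $[u,w]$ be a zircon. It is the product of one interval from each component. Each factor is isomorphic to an initial subinterval of $[u,w]$, so it is a zircon.

A factor of type $A$, $D$ or $E$ is isomorphic to a lower interval by Theorem~\ref{ADE}. A factor coming from a component of rank $2$ has two elements in each intermediate rank, and any two of its elements of different ranks are comparable. It is therefore isomorphic to a lower interval of the infinite dihedral group. Finally, a product of lower intervals is a lower interval of the product of the groups.
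\end{proof}

\begin{cor}
Let $W$ be a finite simply laced Coxeter group, and let $[u,w]$ be a zircon of length $n$. Let $n_i$ be the number of its elements of length $\ell(u)+i$, and let $f$ and $v$ be as in Theorem~\ref{ADE}. Then:
\begin{enumerate}
\item $n_i\leq n_j$ whenever $0\leq i<j\leq n-i$;
\item for all $x\leq y\leq v$, the Kazhdan--Lusztig polynomial $P_{f(x),f(y)}(q)$ of $W$ equals the Kazhdan--Lusztig polynomial $P_{x,y}(q)$ of $W(u)$.
\end{enumerate}
\end{cor}
\begin{proof}
The group $W(u)$ is simply laced, and hence crystallographic. By \cite[Theorem~A]{BE}, the inequalities in (1) hold for the rank numbers of every lower interval of a crystallographic Coxeter group. Part (2) holds because isomorphic Bruhat intervals have the same Kazhdan--Lusztig polynomials (see \cite{OAI} and \cite[Corollary~1.5]{GGZZ}).
\end{proof}

\end{document}
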